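\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{definition}{\begin{defi}\rm}{\end{defi}}

\newcommand{\A}{{\mathsf A}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\F}{\Phi}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Mat}{{\mathbb M}}
\newcommand{\ls}{s_{\ell}}
\newcommand{\rs}{s_{r}}
\newcommand{\rk}{\operatorname{rk}}
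\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\pfof}[1]{\noindent{\it Proof of #1.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Singular Szeg\"o factorization and\\
a Fej\'er--Riesz theorem for ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a projection is analytic with respect to a finite
subdiagonal algebra if and only if its complement is coanalytic. This
serves as a substitute for Cramer's rule. It yields a Szeg\"o
factorization for operators with a kernel, and it shows that the
noncommutative Nevanlinna class is an algebra. The main application is
a matrix Fej\'er--Riesz theorem for all groups with a Conradian order:
every positive matrix over the group ring has an outer factor whose
constant term has full rank. This strengthens the strong Atiyah
conjecture for locally indicable groups. We also show that the infimum
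in the Riesz factorization need not be attained, which answers a
question of Bekjan and Xu.
\end{abstract}

\section{Introduction}

The subject of this paper is the factorization of operators which are
not known to have a positive determinant. Throughout, $\M$ is a von
Neumann algebra with a normal faithful tracial state $\tau$, and $\F$
is the $\tau$-preserving conditional expectation onto a von Neumann
subalgebra $\D$. We fix a {\it finite subdiagonal algebra} $\A$ with
diagonal $\D$, as introduced by Arveson \cite{arv}. This is a
w*-closed subalgebra of $\M$ on which $\F$ is multiplicative, such
that $\A\cap\A^*=\D$ and $\A+\A^*$ is w*-dense in $\M$. We put
$\A_0=\A\cap\ker\F$. The closure of a set $S$ in $L^p(\M)$ is written
$[S]_p$ (the w*-closure if $p=\infty$), and $H^p(\A)=[\A]_p$. We
denote by $L^0(\M)$ the algebra of affiliated operators and by
$\De(x)=\exp\tau(\log|x|)$ the Fuglede--Kadison determinant, which is
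multiplicative on $\bigcup_{p>0}L^p(\M)$ (see \cite{hs}).

Arveson showed that a positive invertible element of $\M$ is of the
form $a^*a$ with $a,a^{-1}\in\A$. The theory built on this theorem by
Saito \cite{saito}, Labuschagne \cite{lab} and Blecher and Labuschagne
\cite{bl} was extended to all indices $0<p\le\infty$ by Bekjan and Xu
\cite{bx}. We will use the following parts of it.
\begin{enumerate}[(a)]
\item $H^2(\A)=\{x\in L^2(\M):\tau(xa)=0\ \mbox{for all}\ a\in\A_0\}$
\cite{saito}.
\item $\F$ is contractive and multiplicative on the Hardy spaces, and
Jensen's inequality $\De(\F(x))\le\De(x)$ holds there
\cite[Section 2]{bx}.
\item $H^p(\A)\cap L^q(\M)=H^q(\A)$ for $0<p<q\le\infty$
\cite[Proposition 3.3]{bx}.
\item If $w\in L^p(\M)$ and $\De(w)>0$, then $w=uh$ with $u$ unitary
and $h$ outer. This means $[h\A]_p=[\A h]_p=H^p(\A)$, and it implies
$\De(\F(h))=\De(h)$ \cite[Theorems 4.4 and 4.8]{bx}.
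\end{enumerate}

Statement (d) corresponds to the full rank case of multivariate
prediction theory. For matrix-valued functions much more is known, by
the work of Helson and Lowdenslager \cite{hl,hel}. A singular weight
factors when its range is an analytic range function of the
appropriate kind and its determinant on that range is log-integrable.
In particular every positive matrix trigonometric polynomial has an
outer factor, which is the matrix Fej\'er--Riesz theorem. Our purpose
is to obtain both results in the noncommutative setting.

The natural place for the second one is Arveson's basic example. Let
$G$ be a group with a left invariant total order and positive cone
$P=\{g\ge1\}$. Then the w*-closed span $H^\infty(G)$ of $P$ is a
subdiagonal algebra of the group von Neumann algebra. Suppose that the
order is Conradian. All two-sided invariant orders are Conradian, and
the groups which carry a Conradian order are exactly the locally
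indicable ones. They include free groups, torsion-free one-relator
groups, knot groups and Thompson's group $F$. We prove (Theorem
\ref{FR}) that every $W\in\Mat_n(\C[G])$ which is positive on
$\ell^2(G)^n$ can be written as
\[
W=h^*h,\qquad h\in\Mat_{r,n}(H^\infty(G)),\qquad
\operatorname{rank}\hat h(1)=r,
\]
with $h$ outer and with the Fej\'er--Riesz bound on its support. Thus
a stationary vector-valued field on $G$ with finitely supported
covariance is a one-sided moving average of its own innovations.

For $n=1$ this follows from (b) and (d), and for abelian $G$ one can
argue with minors. For matrices over a nonabelian group it lies
deeper, since it forces the von Neumann rank of $W$ to be the integer
$r$. That integrality is the strong Atiyah conjecture for locally
indicable groups, a theorem of Jaikin-Zapirain and L\'opez-\'Alvarez
\cite{jl}. We do not use their theorem. We recover it in a stronger
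form: the $\ell^2$-kernel of any matrix over $\C[G]$ has an
orthonormal basis made of the translates of finitely many vectors
supported in $P$ (Corollary \ref{kernel}). The noncommutative
Fej\'er--Riesz theorems of \cite{klm,jklm} are of another kind. They
concern free products, assume positivity in all unitary
representations and produce sums of polynomial squares.

The difficulty is that minors are not available. In the classical
theory Cramer's rule solves linear equations with analytic
coefficients by analytic functions. Over $\C[G]$ itself there is no
such rule: for an orderable group the equation $ac=bw$ always has a
nonzero solution $(c,w)$ only if $G$ is amenable \cite{bk}. Our main
tool is a replacement for Cramer's rule which holds in every finite
subdiagonal algebra. Roughly, if $x\in\A$ and $\F(x)$ have the same
rank, then the kernel of $\F(x)$ lifts to analytic solutions of
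$xv=0$, with a lower bound for a determinant.

Section~2 contains this tool, in the form of a duality between
analytic and coanalytic projections. In section~3 we deduce the
Szeg\"o factorization for operators with a kernel, and we answer the
question of \cite[Remark 3.5]{bx} on the Riesz factorization. In
section~4 we show that the noncommutative Nevanlinna class is an
algebra. The Fej\'er--Riesz theorem is proved in section~5. We have
not been able to prove it for arbitrary left orders; see Remark
\ref{open}.

\section{Analytic and coanalytic projections}

For $x\in L^p(\M)$ let $\ls(x)$ and $\rs(x)$ be the left and right
supports, and write $e^\perp=1-e$ for a projection $e$. The {\it rank}
and the {\it reduced determinant} of $x$ are
\[
\rk x=\tau(\rs(x))=\tau(\ls(x)),\qquad
\de(x)=\De\big(|x|+\rs(x)^\perp\big).
\]
The properties of $\De$ give $\de(x^*)=\de(x)$ and
\begin{equation}\label{red}
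\begin{array}{ll}
\de(xy)=\de(x)\de(y)&\mbox{if }\rs(x)=\ls(y),\\[2pt]
\de(x)\le\de(y)&\mbox{if }x^*x\le y^*y\mbox{ and }\rs(x)=\rs(y).
\end{array}
\end{equation}
For $x\in\M_+$ one has
$\De(x)=\inf\{\tau(xy):y\in\M_+\mbox{ invertible},\ \De(y)\ge1\}$
(see \cite{arv}). Hence $\De$ is concave and w*-upper semicontinuous
on $\M_+$. Averaging $x$ with its conjugate by $e-e^\perp$ we get
Fischer's inequality
\begin{equation}\label{fischer}
\De(x)\le\De(exe+e^\perp xe^\perp),\qquad x\in\M_+.
\end{equation}
If $x\in H^p(\A)$, then $\tau(|\F(x)|^q)\le\tau(|x|^q)$ for small $q$
by (b). Letting $q\to0$ gives $\rk\F(x)\le\rk x$.

\begin{definition}
An operator $x\in H^p(\A)$, $0<p\le\infty$, is {\it nondegenerate} if
$\rk\F(x)=\rk x$ and $\de(\F(x))>0$. A projection of $\M$ is {\it
analytic} if it is the left support of a nondegenerate operator, and
{\it coanalytic} if it is the right support of one.
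\end{definition}

\begin{thm}\label{duality}
A projection $s\in\M$ is analytic if and only if $s^\perp$ is
coanalytic. In this case there are a projection $e\in\D$ and partial
isometries $v,b\in\A$ such that
\[
vv^*=s,\quad v^*v=e,\qquad b^*b=s^\perp,\quad bb^*=e^\perp,
\]
the operators $\F(v)$ and $\F(b)$ are positive with supports $e$ and
$e^\perp$, and
\[
\de(\F(v))=\de(\F(b))>0.
\]
\end{thm}

For matrix functions on the circle the first assertion is classical
\cite{hel}, and the unitary $v+b^*$ is a thematic completion of $v$
(see \cite{py}, where such completions are credited to Vasyunin).

We need three lemmas. Since $\A^*$ is also subdiagonal, each statement
has a {\it mirror version}, obtained by applying it to $\A^*$ and
taking adjoints.

\begin{lem}\label{corner}
Let $x\in L^p(\M)$ with $e=\rs(x)\in\D$ and $\de(x)>0$. Then $x=uk$,
where $u^*u=e$, $k\in eH^p(\A)e$ and $e\in[k\A]_p$. Both supports of
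$k$ and of $\F(k)$ equal $e$, and $\de(\F(k))=\de(x)$. If
$y\in L^q(\M)e$ and $yk$ belongs to some Hardy space, then
$y\in H^q(\A)$.
\end{lem}

\pf Apply (d) to $|x|$ in the subdiagonal algebra $e\A e$ of $e\M e$.
This gives everything except the last assertion. For that, choose
$a_n\in\A$ with $ka_n\to e$ in $L^{\min(p,1)}(\M)$. Then $yka_n\to y$
in $L^t(\M)$ for small $t>0$. So $y\in H^t(\A)$, and (c) applies.\cqd

The next lemma is the usual prediction argument, as in
\cite{arv,saito,blb} and the proof of \cite[Theorem 3.1]{bx}. We
record what it gives without any invertibility assumption.

\begin{lem}\label{outerpart}
For each $w\in\M$ there is $h=h_w\in\A$ with the following properties,
where $e=\rs(\F(h))$.
\begin{enumerate}[\rm i)]
\item $h=u^*w$ for a partial isometry $u$ with $u^*u=e$ and
$uu^*\le\ls(w)$. In particular $\tau(e)\le\rk w$, and if equality
holds then $h^*h=w^*w$.
\item $\F(h)\ge0$ and $[h\A]_2=eH^2(\A)$.
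\item $\|\F(h)d\|_2=\inf\{\|w(d+a)\|_2:a\in\A_0\}$ for all $d\in\D$.
\item If $k\in\A$ and $k^*k\le w^*w$, then $|\F(k)|^2\le\F(h)^2$.
\end{enumerate}
\end{lem}

\pf Let $y$ be the component of $w$ orthogonal to $[w\A_0]_2$. Since
$y\A_0\subset[w\A_0]_2$, the selfadjoint operator $y^*y$ annihilates
$\A_0$, hence also $\A_0^*$. So $y^*y=\F(y^*y)$. Write $y=u|y|$ and
put $e=u^*u\in\D$ and $h=u^*w$. Clearly $uu^*\le\ls(w)$.

By (a), $|y|h=y^*w\in H^2(\A)$. Multiplying on the left by
$(|y|+\varepsilon)^{-1}\in\D$ and letting $\varepsilon\to0$, we get
$h\in H^2(\A)\cap\M=\A$. The subspace $[w\A_0]_2$ is a right
$\D$-module, so $\F(y^*w)=\F(y^*y)=|y|^2$. Therefore $\F(h)=|y|$. This
proves i). Next, $|y|=u^*y\in[h\A]_2$, so $e\in[h\A]_2$, and ii)
follows because $h=eh$. For $d\in\D$ the component of $wd$ orthogonal
to $[w\A_0]_2$ is $yd$, which gives iii). Finally, iv) follows from
iii) and $\|\F(k)d\|_2\le\|k(d+a)\|_2\le\|w(d+a)\|_2$.\cqd

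For a projection $s$ we write $b_s=h_s$. The mirror version of the
construction gives an element $v_s\in\A$.

\begin{lem}\label{row}
Let $x\in H^p(\A)$ be nondegenerate and $s=\rs(x)$. Then
$b_s^*b_s=s$, and both $b_sb_s^*$ and the support of $\F(b_s)$ equal
$\rs(\F(x))$. Moreover
\[
0<\de(\F(x))\le\de(x)\,\de(\F(b_s)).
\]
\end{lem}

\pf Let $\F(x)=d\,|\F(x)|$ be the polar decomposition and $f=dd^*$.
The operator $g=fxd^*$ lies in $fH^p(\A)f$ and
$\F(g)=|\F(x)^*|$. By Jensen's inequality,
$\De(g+f^\perp)\ge\de(\F(x))>0$. Since $gg^*\le fxx^*f$, we obtain
$\ls(fx)=f$ and $\de(fx)>0$. As $\tau(f)=\rk x$, it follows that
$\rs(fx)=s$. Then $\de(fx)\le\de(x)$ by (\ref{red}).

The mirror version of Lemma \ref{corner} gives $fx=kb$ with $b\in\A$,
$bb^*=f$, $b^*b=s$ and $\de(\F(k))=\de(fx)$. Now
$\F(x)=\F(k)\F(b)$, where $\F(b)=f\F(b)$ and both supports of $\F(k)$
are $f$. Hence $\ls(\F(b))=f$, $\rs(\F(b))=\rs(\F(x))$ and
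\[
\de(\F(x))=\de(fx)\,\de(\F(b))\le\de(x)\,\de(\F(b)).
\]
By Lemma \ref{outerpart} we have $|\F(b)|^2\le\F(b_s)^2$ and
$\rk\F(b_s)\le\tau(s)=\rk\F(b)$. So $\F(b_s)$ has support
$\rs(\F(x))$ and $\de(\F(b))\le\de(\F(b_s))$. In Lemma
\ref{outerpart} i) we then have $uu^*=s$ and $b_s=u^*$.\cqd

\pfof{Theorem \ref{duality}} Let $s$ be analytic. Put $v=v_s$,
$b=b_{s^\perp}$, $d=\F(v)$ and $e=v^*v$. By the mirror version of
Lemma \ref{row}, $vv^*=s$, the operator $d$ is positive with support
$e$, and $\de(d)>0$.

For $0<t\le1$ choose $a_t\in\A$ with $a_t^{-1}\in\A$ and
\[
a_t^*a_t=s^\perp+t^2s,
\]
and set $E_t=|\F(a_t)|^2$ and $E=\F(b)^2$. For $c\in\D$ we have
$a_t(c+\A_0)=\F(a_t)c+\A_0$, whence
\[
\tau(c^*E_tc)=\inf_{a\in\A_0}
\big(\|s^\perp(c+a)\|_2^2+t^2\|s(c+a)\|_2^2\big).
\]
By Lemma \ref{outerpart} iii), $E_t$ decreases to $E$ as
$t\downarrow0$. Jensen's inequality for $a_t$ and $a_t^{-1}$ gives
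\[
\De(E_t)=\De(a_t)^2=t^{2\tau(e)}.
\]
We show that the corner $eE_te$ accounts for all of this decay. Since
$\|a_tv\|_\infty\le t$,
\begin{equation}\label{small}
dE_td=|\F(a_tv)|^2\le t^2e.
\end{equation}
The operator $eE_te$ is invertible in $e\D e$, so (\ref{red}) yields
$\de(d)^2\,\de(eE_te)\le t^{2\tau(e)}$. By (\ref{fischer}),
\[
t^{2\tau(e)}=\De(E_t)\le\de(eE_te)\,\De(e+e^\perp E_te^\perp)
\le t^{2\tau(e)}\,\de(d)^{-2}\,\De(e+e^\perp E_te^\perp).
\]
Thus $\De(e+e^\perp E_te^\perp)\ge\de(d)^2$ for all $t$. Let $t\to0$.
From (\ref{small}) we get $dEd=0$, that is, $E=e^\perp Ee^\perp$. By
upper semicontinuity,
\[
\De(e+E)\ge\de(d)^2>0.
\]
Hence $\F(b)$ has support $e^\perp$ and $\de(\F(b))\ge\de(\F(v))$.
Since $\tau(e^\perp)=\tau(s^\perp)$, Lemma \ref{outerpart} i) shows
that $b^*b=s^\perp$ and $bb^*=e^\perp$. So $b$ is nondegenerate and
$s^\perp$ is coanalytic. The mirror version of this argument gives the
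converse implication and the inequality
$\de(\F(v))\ge\de(\F(b))$.\cqd

Here is the resulting form of Cramer's rule.

\begin{cor}\label{cramer}
Let $x\in H^p(\A)$ be nondegenerate. Then there is a partial isometry
$v\in\A$ with $vv^*=\rs(x)^\perp$ and $v^*v=\rs(\F(x))^\perp$, such
that $\F(v)$ is positive with support $v^*v$ and
\[
\de(\F(v))\ge\de(\F(x))/\de(x).
\]
\end{cor}

\pf Apply Theorem \ref{duality} to $s=\rs(x)^\perp$. Its proof uses
$b=b_{\rs(x)}$, so Lemma \ref{row} identifies $e$ and gives the
estimate.\cqd

\section{Szeg\"o and Riesz factorizations without full support}

The following is the noncommutative form of the Helson--Lowdenslager
theorem on singular weights. When $w$ has full support it reduces to
(d).

\begin{thm}\label{szego}
Let $0<p\le\infty$, $w\in L^p(\M)$ and $s=\rs(w)$. The following are
equivalent.
\begin{enumerate}[\rm i)]
\item $|w|=|h|$ for some nondegenerate $h\in H^p(\A)$.
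\item $\de(w)>0$ and $s$ is coanalytic.
\item $\de(w)>0$ and the equation $wx=0$ has a solution $x\in\A$ with
$\rk\F(x)=1-\rk w$ and $\de(\F(x))>0$.
\end{enumerate}
In this case the maximum of $\de(\F(h))$ over all $h$ as in {\rm i)}
is $\de(w)\,\de(\F(b_s))$. It is attained at an $h$ which is outer in
the sense that $[h\A]_p=eH^p(\A)$ for a projection $e\in\D$.
\end{thm}

\pf If $x$ is as in iii), then $\ls(x)\le s^\perp$ and
$\rk x\ge\rk\F(x)=\tau(s^\perp)$. So $x$ is nondegenerate with left
support $s^\perp$. Therefore ii) and iii) are equivalent by Theorem
\ref{duality}. Lemma \ref{row} shows that i) implies ii) and that
$\de(\F(h))\le\de(w)\de(\F(b_s))$.

Assume ii), and put $b=b_s$ and $e=bb^*$. Let $k$ be given by Lemma
\ref{corner} for the operator $b|w|b^*$, and set $h=kb$. Then
$|h|=|w|$. Also $\F(h)=\F(k)\F(b)$ has rank $\tau(e)=\rk w$, and
$\de(\F(h))=\de(w)\de(\F(b))$.

It remains to see that $h$ is outer. Choose $x_n\in b\A$ with
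$x_n\to e$ in $L^2(\M)$. Choose invertible elements $c_n$ of $\A$ with
$|c_n^{-1}|^2=1+|x_n-e|^2$ and $\F(c_n)\ge0$. Then $\|c_n\|_\infty\le1$
and
\[
\tau(c_n)\ge\De(c_n)\ge(1+\|x_n-e\|_2^2)^{-1/2},
\]
so $c_n\to1$ in $L^2(\M)$. The sequence $x_nc_n\in b\A$ is bounded by
$2$ and tends to $e$ in $L^2(\M)$. Hence $k\in[h\A]_p$, and so
$e\in[h\A]_p$. Since $h=eh$, we are done.\cqd

Let $1/p=1/q+1/r$. By \cite[Theorem 3.4]{bx}, the norm of
$x\in H^p(\A)$ is the infimum of $\|y\|_q\|z\|_r$ over all
factorizations $x=yz$ with $y\in H^q(\A)$ and $z\in H^r(\A)$. Bekjan
and Xu asked whether this infimum is attained, and proved that it is
when $\De(x)>0$. Their positive result extends as follows.

\begin{cor}\label{riesz}
If $x\in H^p(\A)$ satisfies the conditions of Theorem \ref{szego},
then $x=yz$ with $y\in H^q(\A)$, $z\in H^r(\A)$ and
$\|x\|_p=\|y\|_q\|z\|_r$.
\end{cor}

\pf We may suppose $q,r<\infty$. Let $b=b_{\rs(x)}$, $e=bb^*$ and
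$x_0=xb^*$, so that $x=x_0b$. If $a_n\in\A$ and $ba_n\to e$ in
$L^2(\M)$, then $xa_n\to x_0$ in $L^t(\M)$ for small $t$. So
$x_0\in H^p(\A)$ by (c). Let $x_0=v|x_0|$ be the polar decomposition,
and write $|x_0|^{p/r}=uk$ by Lemma \ref{corner}. Put
$y=v|x_0|^{p/q}u$ and $z=kb$. Since $yk=x_0$, the same lemma gives
$y\in H^q(\A)$. Finally $\|y\|_q=\|x\|_p^{p/q}$ and
$\|z\|_r=\|x\|_p^{p/r}$.\cqd

The condition on the support cannot be dropped. The answer to the
general question is negative, already for commutative $\M$.

\begin{prop}
There are a finite subdiagonal algebra $\A$ and $x\in\A$ with
$\de(x)=1$ for which the infimum above is not attained for any
$q,r<\infty$.
\end{prop}

\pf Let $\M=L^\infty(\T^2)$, with coordinates $(\zeta,\eta)$. Let $\A$
consist of the bounded functions $\sum_{n\ge0}f_n(\zeta)\eta^n$ with
$f_0\in H^\infty(\T)$. This is the algebra of the lexicographic order
on $\mathbb Z^2$. Take $x=1_I(\zeta)\eta$, where $I$ is a half circle,
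and suppose that $x=yz$ attains the infimum. By the case of equality
in H\"older's inequality, $|y|$ and $|z|$ are constant multiples of
$1_I(\zeta)$. So $y,z\in\A$. Their coefficients $y_0,z_0$ belong to
$H^\infty(\T)$ and vanish off $I$, hence are zero. Then the
coefficient of $\eta$ in $yz$ is zero, a contradiction.\cqd

\section{The Nevanlinna class}

Let
\[
\Sigma=\{w\in\A:\De(\F(w))>0\}.
\]
This set is closed under products. By Jensen's inequality its elements
have full support, so they are invertible in $L^0(\M)$. We call
\[
\N=\N(\A)=\{aw^{-1}:a\in\A,\ w\in\Sigma\}
\]
the {\it Nevanlinna class} of $\A$. For $\A=H^\infty(\T)$ it consists
of the meromorphic functions of bounded characteristic with no pole at
the origin. In general it is not obvious that $\N$ is closed under
sums or products. This is the content of the next theorem. For
commutative $\M$ one just divides $b$ and $a$ by an outer function of
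modulus $(|a|^2+|b|^2)^{1/2}$.

\begin{thm}\label{ore}
Let $a\in\Sigma$ and $b\in\A$. Then there are $c,w\in\A$ such that
\[
ac=bw,\qquad |c|^2+|w|^2=1,\qquad
\De(\F(w))\ge\frac{\De(\F(a))}{\De(aa^*+bb^*)^{1/2}}.
\]
\end{thm}

\pf We work in the subdiagonal algebra $\Mat_2(\A)$ of $\Mat_2(\M)$,
with the normalized trace. Put
\[
x=\begin{pmatrix}a&-b\\0&0\end{pmatrix},\qquad
m=\big(\F(a)\F(a)^*+\F(b)\F(b)^*\big)^{1/2}.
\]
Then $\De(m)\ge\De(\F(a))>0$. So $x$ is nondegenerate of rank $1/2$,
with $\de(\F(x))^2=\De(m)$ and $\de(x)^2=\De(aa^*+bb^*)^{1/2}$. Write
$\F(a)=m\alpha$ and $\F(b)=m\beta$, so that
$\alpha\alpha^*+\beta\beta^*=1$. Since $\Mat_2(\D)$ is finite, there
is a unitary in $\Mat_2(\D)$ with first row $(\alpha,-\beta)$. Let
$\xi=(\gamma,\theta)$ be its second row. Then
$\xi^*\xi=\rs(\F(x))^\perp$. Moreover
$\theta^*\theta=1-\beta^*\beta$ is unitarily equivalent to
$\alpha\alpha^*=1-\beta\beta^*$, so $\De(\theta)=\De(\alpha)$.

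Let $v$ be given by Corollary \ref{cramer}, and let $c,w$ be the
entries of the column $v\xi^*$. This column is an isometry and
$xv\xi^*=0$, which gives the first two assertions. The operator
$d=\xi\F(v)\xi^*\in\D$ satisfies $\F(v)\xi^*=\xi^*d$ and
$\De(d)=\de(\F(v))^2$. Hence $\F(w)=\theta^*d$ and
\[
\De(\F(w))=\De(\alpha)\,\de(\F(v))^2
\ge\frac{\De(\alpha)\De(m)}{\De(aa^*+bb^*)^{1/2}}.
\]
The numerator equals $\De(\F(a))$.\cqd

\begin{cor}\label{algebra}
\begin{enumerate}[\rm i)]
\item $\N$ is a subalgebra of $L^0(\M)$ containing $H^p(\A)$ for all
$p>0$. For every finite set $S\subset\N$ there are $w,w'\in\Sigma$
with $Sw\subset\A$ and $w'S\subset\A$.
\item $\F$ extends uniquely from $\A$ to a homomorphism
$\N\to L^0(\D)$.
\item If $\D=\C$, then $\N$ is a local ring. Its maximal ideal is
$\mm=\ker\F$, and its group of units is
$\N^\times=\N\setminus\mm$.
\end{enumerate}
\end{cor}

\pf Theorem \ref{ore} and its mirror version say that $\Sigma$
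satisfies the right and left Ore conditions in $\A$. So $\N$ is the
Ore localization $\A\Sigma^{-1}=\Sigma^{-1}\A$. In particular it is an
algebra with common denominators. Its universal property gives ii),
because the elements of $\F(\Sigma)$ are invertible in $L^0(\D)$. If
$\D=\C$ and $\F(aw^{-1})\ne0$, then $a\in\Sigma$, which proves iii).

Let $x\in H^p(\A)$. By \cite[Theorem 3.1]{bx} there is $h\in H^p(\A)$
with $|h|^2=1+|x|^2$ and $w=h^{-1}\in\A$. Then $w\in\Sigma$ since
$\F(h)\F(w)=1$, and $xw\in\A$ by (c). So $x\in\N$.\cqd

\section{A Fej\'er--Riesz theorem for ordered groups}

Let $G$ be a group with a left invariant total order and
$P=\{g\ge1\}$. In this section $\M$ is the von Neumann algebra of $G$
with its canonical trace, and $\A=H^\infty(G)$. Thus $\D=\C$,
$H^2(\A)=\ell^2(P)$, and $\F(x)=\hat x(1)$, where $\hat x(g)$ denotes
the coefficient of $g$ in $x$. We apply $\F$ to matrices entrywise.

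The order is {\it Conradian} if for all $g,h>1$ there is $n\ge1$ with
$gh^n>h$. This property passes to subgroups. A group has such an order
if and only if it is locally indicable (see \cite{navas}). All we need
is Conrad's theorem \cite{conrad,navas}: if $G\ne\{1\}$ is finitely
generated and the order is Conradian, then
\begin{equation}\label{chi}
\mbox{there is a nonzero homomorphism $\chi:G\to\R$ with $\chi\ge0$
on $P$.}
\end{equation}

\begin{thm}\label{FR}
Let $G$ be a group with a Conradian order, and let
$W\in\Mat_n(\C[G])$ be a nonzero matrix which is positive on
$\ell^2(G)^n$. Then there are an integer $r$ and
$h\in\Mat_{r,n}(H^\infty(G))$ such that
\begin{enumerate}[\rm i)]
\item $W=h^*h$;
\item the scalar matrix $\hat h(1)$ has rank $r$, and $h\,\ell^2(P)^n$
is dense in $\ell^2(P)^r$;
\item $\hat h(g)=0$ unless $z\le g^{-1}\le1$, where $z$ is the least
element of the support of $W$.
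\end{enumerate}
\end{thm}

We will deduce the theorem from the fact that every rational function
on $G$ is a monomial times a unit of the Nevanlinna class. Put
\[
\Gamma=\{f\in L^0(\M):gfg^{-1}\in G\N^\times\cap\N^\times G\
\mbox{for all}\ g\in G\}.
\]
The condition is equivalent to $fG\subset G\N^\times$ and
$Gf\subset\N^\times G$. From this form one sees that $\Gamma$ is a
group. It contains $G$ and the nonzero scalars.

\begin{prop}\label{valuation}
If the order is Conradian, there is a division ring $\K$ with
$\C[G]\subset\K\subset L^0(\M)$ and $\K\setminus\{0\}\subset\Gamma$.
\end{prop}

The proof is an induction on the complexity of a rational expression.
This method is due to Hughes \cite{hughes} and was developed in
\cite{dhs,jl}. Gr\"ater \cite{graeter} used it to study leading terms
of formal series for Conradian orders. What has to be added here is
the analytic control of remainders, which rests on Corollary
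\ref{algebra} and on the next two lemmas.

For these lemmas we assume (\ref{chi}) and put $\Lambda=\chi(G)$. Note
that $\chi(g)>0$ implies $g>1$. For $\theta\in\R$ let $\sigma_\theta$
be the automorphism of $L^0(\M)$ determined by
$\sigma_\theta(g)=e^{i\theta\chi(g)}g$. It preserves $\A$ and $\F$,
hence also $\N$ and the extension of $\F$ to $\N$.

\begin{lem}\label{unique}
If $f\in g\N$ for every $g\in G$, then $f=0$.
\end{lem}

\pf For $a\in\A$ and $\operatorname{Im}\zeta>0$ let $\sigma_\zeta(a)$
be the Poisson integral of $\theta\mapsto\sigma_\theta(a)$. Its
coefficients are $e^{i\zeta\chi(g)}\hat a(g)$. So $\sigma_\zeta(a)$ is
holomorphic in $\zeta$, and $\sigma_\zeta$ is a contractive
endomorphism of $\A$.

Write $f=aw^{-1}$ with $a\in\A$ and $w\in\Sigma$. Fix $g$ with
$\lambda=\chi(g)>0$. Since $a=fw\in g\N$, we have $aw'=ga'$ for some
$w'\in\Sigma$ and $a'\in\A$. Let $F(\zeta)$ be the column with entries
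$1$ and $e^{-i\lambda\zeta}\sigma_\zeta(a)$. The function
$\tau(\log F^*F)$ is subharmonic (compare \cite{brown}), because
\[
\partial\bar\partial\,\tau(\log F^*F)=
\tau\Big((F^*F)^{-1}F'^*\big(1-F(F^*F)^{-1}F^*\big)F'\Big)\ge0.
\]
It depends only on $y=\operatorname{Im}\zeta$. Hence
\[
\varphi(y)=\log\De\big(1+e^{2\lambda y}|\sigma_{iy}(a)|^2\big)
\]
is convex on $(0,\infty)$. By the multiplicativity of $\De$,
\[
\varphi(y)+2\log\De(\sigma_{iy}(w'))
=\log\De\big(|\sigma_{iy}(w')|^2+|\sigma_{iy}(a')|^2\big)
\le\log\big(\|w'\|_\infty^2+\|a'\|_\infty^2\big).
\]
Jensen's inequality gives $\De(\sigma_{iy}(w'))\ge|\F(w')|>0$. So
$\varphi$ is bounded above, and being convex it is nonincreasing.
Comparing $y=1$ with $y\to0$ we get
\[
\De\big(1+e^{2\lambda}|\sigma_i(a)|^2\big)\le1+\|a\|_\infty^2.
\]
This bound does not involve $w'$ or $a'$, and $\lambda$ can be taken
arbitrarily large. Therefore $\sigma_i(a)=0$, and so $a=0$.\cqd

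For $\lambda\in\Lambda$ let $\Gamma_\lambda$ be the set of
$f\in\Gamma$ such that $\sigma_\theta(f)=e^{i\lambda\theta}f$ for all
$\theta$, and let $S_\lambda$ be its linear span. If
$f=gu\in\Gamma_\lambda$ with $u\in\N^\times$, then applying $\F$ to
$g^{-1}\sigma_\theta(f)$ shows that $\chi(g)=\lambda$. Consequently
\[
S_\lambda S_\mu\subset S_{\lambda+\mu},\qquad
S_\lambda\subset\mm\quad\mbox{for }\lambda>0.
\]
For $\rho\in\Lambda$ let $\OO_\rho$ be the space of all $f\in L^0(\M)$
such that $afb\in\mm$ whenever $a\in\Gamma_\lambda$, $b\in\Gamma_\mu$
and $\lambda+\mu+\rho\ge0$. These spaces decrease as $\rho$ increases,
$\OO_0\subset\mm$, and
\begin{equation}\label{orders}
S_\lambda\subset\OO_\rho\ \ (\lambda>\rho),\qquad
S_\lambda\OO_\rho+\OO_\rho S_\lambda\subset\OO_{\lambda+\rho},\qquad
\OO_\rho\OO_{\rho'}\subset\OO_{\rho+\rho'}.
\end{equation}
The first two inclusions are immediate. For the third, write
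$aff'b=(afg)(g^{-1}f'b)$ with $\chi(g)=-\lambda-\rho$. Furthermore, if
$k\in\OO_0$, then $1-k\in\N^\times$ and
\begin{equation}\label{geometric}
(1-k)^{-1}\OO_\rho\subset\OO_\rho.
\end{equation}
Indeed, $a(1-k)^{-1}fb=(1-aka^{-1})^{-1}afb$, where $aka^{-1}\in\mm$
and $\N$ is a local ring.

An {\it expansion} of $f\in L^0(\M)$ is a family of {\it coefficients}
$f_\lambda\in S_\lambda$, $\lambda\in\Lambda$, such that for every
$\rho\in\Lambda$ only finitely many $f_\lambda$ with $\lambda\le\rho$
are nonzero and
\[
f-\sum_{\lambda\le\rho}f_\lambda\in\OO_\rho.
\]
By (\ref{orders}), the sum and the Cauchy product of expansions of $f$
and $f'$ are expansions of $f+f'$ and $ff'$.

\begin{lem}\label{expansion}
An expansion of $f\ne0$ has a first nonzero coefficient $f_\mu$. If
$f_\mu\in\Gamma$, then $f\in G\N^\times\cap\N^\times G$, and $f^{-1}$
has an expansion whose coefficients are noncommutative polynomials in
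$f_\mu^{-1}$ and the $f_\lambda$.
\end{lem}

\pf If all coefficients vanish, then $f\in\OO_\rho$ for every $\rho$.
So $g^{-1}f\in\mm$ for every $g$, and $f=0$ by Lemma \ref{unique}.

Suppose that $f_\mu\in\Gamma$, so that $f_\mu\in\Gamma_\mu$. Since
$f-f_\mu\in\OO_\mu$, both $k=1-f_\mu^{-1}f$ and $1-ff_\mu^{-1}$ lie in
$\OO_0$. Hence $f\in f_\mu\N^\times\cap\N^\times f_\mu$, which is
contained in $G\N^\times\cap\N^\times G$. The operator $k$ has an
expansion whose coefficients vanish in degrees below some
$\varepsilon>0$. Thus $k^j\in\OO_\rho$ when $j\varepsilon>\rho$. Now
\[
f^{-1}=(1+k+\cdots+k^{j-1})f_\mu^{-1}+(1-k)^{-1}k^jf_\mu^{-1},
\]
and (\ref{orders}) and (\ref{geometric}) show that the formal
geometric series is an expansion of $f^{-1}$.\cqd

\pfof{Proposition \ref{valuation}} We first define expressions over
$G$, and their values in $L^0(\M)$, by recursion. An {\it expression}
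is a finite formal sum of monomials, possibly empty. A {\it monomial}
is a formal product
\[
m=c\,g\,\alpha_1^{-1}\cdots\alpha_j^{-1},\qquad
c\in\C\setminus\{0\},\quad g\in G,\quad j\ge0,
\]
where the $\alpha_i$ are normalized expressions whose values are
invertible in $L^0(\M)$. An expression is {\it normalized} if $g=1$ in
at least one of its monomials. The {\it letters} of an expression are
the elements $g$ of its monomials together with the letters of the
$\alpha_i$.

We attach an ordinal to each expression, called its {\it complexity}.
With $\oplus$ and $\otimes$ denoting the natural sum and product of
ordinals, put
\[
|m|=\omega^{\omega^{|\alpha_1|}}\otimes\cdots\otimes
\omega^{\omega^{|\alpha_j|}},\qquad
|m_1+\cdots+m_l|=|m_1|\oplus\cdots\oplus|m_l|.
\]
All complexities are less than $\varepsilon_0$, so
$|\alpha_i|<\omega^{\omega^{|\alpha_i|}}\le|m|$. Recall that $\oplus$
is strictly increasing in each argument, and so is $\otimes$ on
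nonzero ordinals. The ordinals below a power of $\omega$, such as
$|m|$, are closed under $\oplus$. Those below $\omega^{\omega^\beta}$
are closed under $\oplus$ and $\otimes$.

Conjugating all the letters by an element of $G$ conjugates the value,
and preserves the complexity and the property of being normalized. So
group elements can be moved to the left of a product. It follows that
if $f$ and $f'$ are values of expressions of complexities $\beta$ and
$\beta'$, then $f+f'$ and $ff'$ are values of expressions of
complexities $\beta\oplus\beta'$ and $\beta\otimes\beta'$. A nonempty
expression can be written as $g\alpha$ with $\alpha$ normalized, and
$(g\alpha)^{-1}=g^{-1}(g\alpha g^{-1})^{-1}$. So if $f$ is invertible,
then $f^{-1}$ is the value of an expression of complexity
$\omega^{\omega^\beta}$.

Let $\K$ be the ring of all values. It suffices to prove that every
nonzero value lies in $\Gamma$, for it is then invertible and its
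inverse is again a value. We argue by induction on the complexity
$\gamma$, for all groups with a Conradian order at once. Let $\alpha$
have complexity $\gamma$ and value $f\ne0$. Since conjugation
preserves complexity, it is enough to show that
\begin{equation}\label{goal}
f\in G\N^\times\cap\N^\times G.
\end{equation}
In view of $g\alpha=(g\alpha g^{-1})g$, we may assume that $\alpha$ is
normalized. We may also replace $G$ by the subgroup generated by the
letters of $\alpha$, because the Nevanlinna class of a subgroup is a
unital subring of that of $G$. If $G$ is now trivial, $f$ is a scalar.
Otherwise we fix $\chi$ as in (\ref{chi}). Call an expression {\it
flat} if all its letters lie in $\ker\chi$. Then $\alpha$ is not flat.

\smallskip
\noindent{\it Claim. If $\beta$ is a normalized expression which is
not flat and $|\beta|\le\gamma$, then the value of $\beta$ has an
expansion all of whose coefficients are values of expressions of
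complexity less than $|\beta|$.}
\smallskip

We prove the claim by induction on $|\beta|$. Let
$m=cg\beta_1^{-1}\cdots\beta_j^{-1}$ be a monomial of $\beta$, and put
$\nu_i=\omega^{\omega^{|\beta_i|}}$. Note that
$|\beta_i|<|\beta|\le\gamma$. If $\beta_i$ is flat, its value is fixed
by all $\sigma_\theta$ and lies in $\Gamma$ by the main induction
hypothesis. So $\beta_i^{-1}$ has an expansion with a single
coefficient, of degree $0$ and complexity $\nu_i$. If $\beta_i$ is not
flat, the claim applies to it. Its first nonzero coefficient then lies
in $\Gamma$, again by the main induction hypothesis. By Lemma
\ref{expansion}, $\beta_i^{-1}$ has an expansion whose coefficients
are polynomials in values of complexity less than $\nu_i$. Hence they
have complexity less than $\nu_i$.

Multiply these expansions. If all the $\beta_i$ are flat, $m$ has a
single coefficient, of degree $\chi(g)$ and complexity $|m|$. If not,
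each coefficient of $m$ is a finite sum of products of complexity less
than $|m|$, and so has complexity less than $|m|$. Now add over the
monomials of $\beta$. The coefficient of degree $\lambda$ has
complexity less than $|\beta|$, unless in every monomial all the
$\beta_i$ are flat and $\chi(g)=\lambda$. As $\beta$ is normalized,
this exception would force $\lambda=0$, and $\beta$ would be flat. The
claim is proved.

Apply the claim to $\alpha$. The first nonzero coefficient of $f$ has
complexity less than $\gamma$, so it lies in $\Gamma$. Lemma
\ref{expansion} then gives (\ref{goal}).\cqd

\pfof{Theorem \ref{FR}} Let $V\subset\K^n$ be the left $\K$-vector
space spanned by the rows of $W$, and let $r=\dim V$. We first show
that $V$ has a basis which forms a matrix $B\in\Mat_{r,n}(\N)$ with
$\operatorname{rank}\F(B)=r$. Take a nonzero row $(f_1,\dots,f_n)$ in
$V$. Write its nonzero entries as $f_i=g_iu_i$ with
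$u_i\in\N^\times$, and choose $j$ with $g_j$ least. By left
invariance,
\[
f_j^{-1}f_i=u_j^{-1}(g_j^{-1}g_i)u_i\in\N.
\]
So $V$ contains a row over $\N$ whose $j$th entry is $1$. The rows in
$V$ with $j$th entry $0$ form a subspace of dimension $r-1$, and we
conclude by induction on the dimension.

We have $W=CB$ and $B=ZW$ for some matrices $C$ and $Z$ over $\K$. The
first equation shows that $\rk W\le r/n$, for the normalized trace of
$\Mat_n(\M)$. The entries of $Z$ lie in $\N G$. By Corollary
\ref{algebra} there is $w\in\Sigma$ such that $wZ$ is bounded and
$k=wB$ has entries in $\A$. Then $\F(k)=\F(w)\F(B)$ has rank $r$, and
\[
k^*k\le\|wZ\|_\infty^2\,W^2\le\|wZ\|_\infty^2\,\|W\|_\infty\,W.
\]
After scaling $k$ and adding zero rows, we may assume that
$k\in\Mat_n(\A)$ and $k^*k\le W$.

Apply Lemma \ref{outerpart} to $W^{1/2}$ and the subdiagonal algebra
$\Mat_n(\A)$, whose diagonal is $\Mat_n(\C)$. We obtain $h$ and a
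projection $e\in\Mat_n(\C)$. By part iv) of that lemma $e$ has rank at
least $r$. By part i) it has rank exactly $r$, and $h^*h=W$. Multiply
$h$ on the left by a scalar unitary which carries the range of $e$
onto the first $r$ coordinates, and delete the zero rows. This gives
i) and ii).

Finally, $z^{-1}W$ has entries in $\A$. So $z^{-1}h^*$ maps
$h\,\ell^2(P)^n$ into $\ell^2(P)^n$. By ii) it maps all of
$\ell^2(P)^r$ into $\ell^2(P)^n$, that is, its entries lie in $\A$.
This proves iii).\cqd

\begin{cor}\label{kernel}
Let $G$ be a group with a Conradian order and $T\in\Mat_{m,n}(\C[G])$.
Then $\de(T^*T)>0$. Moreover there are
$v_1,\dots,v_l\in H^\infty(G)^n$, with
$\hat v_1(1),\dots,\hat v_l(1)$ linearly independent in $\C^n$, such
that the translates $v_jg$ $(1\le j\le l,\ g\in G)$ form an
orthonormal basis of $\{\xi\in\ell^2(G)^n:T\xi=0\}$.
\end{cor}

\pf We may suppose $T\ne0$. Factor $T^*T=h^*h$ by Theorem \ref{FR}.
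Completed by zero rows, $h$ is a nondegenerate element of
$\Mat_n(\A)$, so $\de(h)>0$ by Lemma \ref{row}. Let $v$ be given by
Corollary \ref{cramer} for $x=h$. Take for $v_1,\dots,v_l$ the images
under $v$ of an orthonormal basis of the range of the scalar
projection $v^*v$.\cqd

In particular the von Neumann dimension of the kernel is the integer
$l$, which is the theorem of \cite{jl}. The idea of computing such
dimensions from leading terms with respect to an order appears in
Mineyev's deep-fall property \cite{min}, which he established for
graphs in his proof of the Hanna Neumann conjecture.

\begin{rem}\label{open}
Sections 2 to 4 apply to every left order. The Conradian hypothesis
enters only through Proposition \ref{valuation}, and we do not know
whether it can be removed. Theorem \ref{FR} for arbitrary left orders
would give the strong Atiyah conjecture for all left orderable groups,
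and with it a solution of Malcev's embedding problem over $\C$. As far
as we know both are open (see \cite{fn}).
\end{rem}

\end{document}
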